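\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\overline{\QQ}}\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}\newcommand{\la}{\lambda}
\newcommand{\CS}{\operatorname{CS}}\newcommand{\SF}{\operatorname{Sf}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\begin{document}
\title{A $K_3$-Valued Casson Invariant for Integral Homology 3-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the fractional part of the $SU(3)$ Casson invariant to the indecomposable $K_3$ of the algebraic numbers, and we prove that the values of the lift generate a group of infinite rank. Rationality of the $SU(3)$ Casson invariant would therefore contradict Ramakrishnan's conjecture on the injectivity of the regulator. Without assuming any conjecture, we also show that the invariant obeys no linear surgery relation with polynomial coefficients.
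\end{abstract}
\maketitle

\section{Introduction}

Casson's invariant $\la(X)$ of an integral homology 3-sphere is an integer, and it varies linearly under $1/n$ surgery on a knot \cite{am}. Building on its gauge theoretic description by C.~Taubes \cite{taubes}, H.~Boden and C.~Herald defined an analogue $\la_{SU(3)}(X)$ for the group $SU(3)$ \cite{bh}. Their invariant is a real number, because its correction term involves Chern-Simons invariants. They observed that it would be rational if these were rational, as had been conjectured, and they asked which surgery relations it satisfies.

Later computations were consistent with rationality. For $1/n$ surgery on several torus knots, $\la_{SU(3)}$ is given by rational functions of $n$, although it is not of finite type \cite{bhkk}. Integer valued modifications \cite{bhk} and $SU(n)$ versions \cite{bz} have since been constructed.

In this article we show that hyperbolic homology spheres behave differently. A representation in $SL_2(\Qb)$ has a fundamental class in $K_3^{\rm ind}(\Qb)$, whose regulator is its Chern-Simons invariant. W.~Neumann and J.~Yang used such classes, together with Ramakrishnan's conjecture, to study the rationality of the Chern-Simons invariant of a hyperbolic structure \cite{ny}. The difficulty in our case is that $\la_{SU(3)}$ sees only a signed \emph{sum} over all $SU(2)$ representations, and classes of infinite order can cancel. For instance, the sum over a full Galois orbit is always torsion (cf.~\cite{nosaka}). We rule out cancellation by comparing two estimates: certain combinations of the sums have nonzero but exponentially small regulator, while the torsion available to them has bounded order.

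The article is organized as follows. The remainder of this section recalls the correction term and states the results. Section 2 defines the $K_3$-valued invariant. Section 3 describes the flat $SU(2)$ connections on surgeries on the figure-eight knot, and Section 4 sums their Chern-Simons invariants. The theorems are proved in Section 5. The last section contains the arithmetic argument which bounds the torsion.

\subsection{The correction term}

Let $X$ be an oriented integral homology 3-sphere and $\theta$ the product connection. For a generic small perturbation $h$, let $\MM^*_h$ and $\MM^r_h$ be the finite sets of irreducible and of nontrivial reducible perturbed flat $SU(3)$ orbits. By Theorem 1 of \cite{bh}, $\la_{SU(3)}(X)$ equals
$$\sum_{[A]\in\MM^*_h}(-1)^{\SF(\theta,A)}-\frac12\sum_{[A]\in\MM^r_h}(-1)^{\SF(\theta,A)}\bigl(\SF_{\mathfrak h^\perp}(\theta,A)-4\CS(\widehat A)+2\bigr).$$
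Here $\widehat A$ is a flat $SU(2)$ connection near $A$, and $\SF_{\mathfrak h^\perp}$ is the spectral flow normal to the reducible stratum. The latter is even, so
\begin{equation}\label{frac}
\la_{SU(3)}(X)\equiv 2\sum_{[A]\in\MM^r_h}(-1)^{\SF(\theta,A)}\CS(\widehat A)\pmod\ZZ .
\end{equation}

\subsection{Main results}

Regard $\Qb$ as a subfield of $\CC$. Put $\KK=K_3^{\rm ind}(\Qb)$, and let $\hat c:\KK\to\CC/\ZZ$ be the regulator. For $n\ge1$, let $X_n$ be the homology sphere obtained by $1/n$ surgery on the figure-eight knot.

\begin{theorem}\label{main}
There is an invariant $\beta(X)\in\KK$ of oriented integral homology 3-spheres with the following properties.
\begin{enumerate}
\item[(i)] $\la_{SU(3)}(X)\equiv2\,\hat c(\beta(X))\pmod\ZZ$.
\item[(ii)] If $X$ has simplicial volume zero, then $\beta(X)$ is torsion.
\item[(iii)] $\beta(X_n)$ has infinite order for all but finitely many $n$.
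\item[(iv)] The classes $\beta(X_n)$ generate a group of infinite rank.
\end{enumerate}
\end{theorem}

Ramakrishnan's conjecture (see \cite{ny}) asserts that the induced map $\KK\otimes\QQ\to\CC/\QQ$ is injective. Thus Theorem \ref{main} has the following immediate consequence.

\begin{corollary}
Assume Ramakrishnan's conjecture. Then $\la_{SU(3)}(X_n)$ is irrational for all but finitely many $n$, and these numbers span an infinite dimensional vector space over $\QQ$.
\end{corollary}

The second theorem concerns the real numbers themselves and is unconditional.

\begin{theorem}\label{norel}
Let $p_0,\ldots,p_d$ be polynomials with rational coefficients, not all zero. Then there is no integer $D\ge1$ such that
$$\sum_{i=0}^d p_i(n)\,\la_{SU(3)}(X_{n+i})\in\tfrac1D\ZZ\qquad\text{for all large }n.$$
\end{theorem}

\noindent{\it Remark.} In particular, no such combination can be expressed as a rational polynomial in $n$ and integer valued invariants of the $X_{n+i}$ or of the knot. This excludes formulas in terms of Casson's invariant, the invariant of \cite{bhk}, or Floer Betti numbers.

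\smallskip
We do not prove unconditionally that any value of $\la_{SU(3)}$ is irrational. Theorem \ref{main} reduces that question to the injectivity of the regulator, which remains open. It would also be interesting to know whether parts (iii) and (iv) hold for every hyperbolic knot. Our proof uses the fact that the longitudinal holonomy is monotone along the $SU(2)$ character curve of the figure-eight knot.

\section{Regulators}

In this section, we list the results about $K_3$ that will be needed and then define $\beta(X)$.

\subsection{$K_3$ of number fields}

By a theorem of Sah \cite{sah}, there is a natural isomorphism $\KK\cong H_3(SL_2(\Qb);\ZZ)$, where the group is discrete. Hence a representation $\varrho:\pi_1X\to SL_2(\Qb)$ of a closed oriented 3-manifold determines a class $[\varrho]=\varrho_*[X]\in\KK$. It depends only on the conjugacy class of $\varrho$, and $[\sigma\varrho]=\sigma[\varrho]$ for $\sigma\in\Gal(\Qb/\QQ)$. The following facts are standard; see \cite{dupont, ny, zickert} for accounts.

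\begin{enumerate}
\item[(K1)] The value $\hat c[\varrho]$ is the Chern-Simons invariant of the flat connection with holonomy $\varrho$. This invariant is constant on each connected component of $\operatorname{Hom}(\pi_1X,SL_2(\CC))$. Its imaginary part is bounded by a universal constant times the simplicial volume $\|X\|$. The homomorphism $\hat c$ is injective on the torsion subgroup of $\KK$.

\item[(K2)] (Levine \cite{levine}, Merkurjev-Suslin \cite{ms}.) For a number field $F$, the subgroup of $\KK$ fixed by $\Gal(\Qb/F)$ is $K_3^{\rm ind}(F)$. Its torsion subgroup has order $2\prod_pp^{\nu_p}$, where $\nu_p$ is the largest $\nu$ such that $2\cos(2\pi/p^\nu)\in F$.

\item[(K3)] (Quillen \cite{quillen}, Borel \cite{borel}.) The group $K_3^{\rm ind}(F)$ is finitely generated. The homomorphism $\xi\mapsto(\im\hat c(\sigma\xi))_\sigma$, where $\sigma$ ranges over the embeddings $F\to\CC$, has finite kernel and discrete image.
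\end{enumerate}

\subsection{The invariant}

Let $X$ be an integral homology sphere and $Z$ a connected component of its moduli space of irreducible flat $SU(2)$ connections. Set
$$m(Z)=\sum(-1)^{\SF(\theta,A)},$$
where the sum is over those $[A]\in\MM^r_h$ with $[\widehat A]\in Z$.

This integer does not depend on the small perturbation. Indeed, the reducible part of a regular parameterized moduli space is a compact oriented 1-manifold, whose boundary orientations are given by these signs (Corollary 4.5 of \cite{bh}). Each of its components stays near a single $Z$ (Proposition 3.7 of \cite{bh}). The same cobordism argument applies to a change of the metric or of the perturbation curves.

Since $Z$ is the image of a component of a real algebraic set defined over $\QQ$, it contains a representation $\varrho$ with algebraic entries.

\begin{lem}
The class $[\varrho]\in\KK$ depends only on $Z$.
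\end{lem}
\begin{proof}
Two choices $\varrho,\varrho'$ lie in the same connected component of $\operatorname{Hom}(\pi_1X,SL_2(\CC))$. The Galois group permutes these components, so (K1) gives $\hat c(\sigma[\varrho])=\hat c(\sigma[\varrho'])$ for every $\sigma$. By (K3) the difference $[\varrho]-[\varrho']$ is torsion, and by (K1) it is then zero.
\end{proof}

\begin{defn}
Write $[Z]$ for this class, and set $\beta(X)=\sum_Zm(Z)\,[Z]$.
\end{defn}

Part (i) of Theorem \ref{main} is now a restatement of (\ref{frac}). If $\|X\|=0$, then $\im\hat c(\sigma[Z])=0$ for all $\sigma$ and $Z$, so part (ii) follows from (K3). This argument for rationality is well known (cf.~\cite{ny, reznikov}).

\section{Flat Connections}

This section determines the components $Z$ and the multiplicities $m(Z)$ for the manifolds $X_n$.

\subsection{The character curve}

Let $N$ be the exterior of the figure-eight knot, with meridian $\mu$ and longitude $\ell$. The group $\pi_1N$ has a two-bridge presentation with meridional generators $a=\mu$ and $b$. For a representation $\varrho$ in $SL_2(\CC)$, put
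$$t=\tr\varrho(a),\qquad T=t^2-2,\qquad v=\tr\varrho(ab^{-1})-1.$$
We recall the following from \cite{riley, klassen, kk}. The characters of the nonabelian representations form the smooth irreducible curve
\begin{equation}\label{curve}
T=v+1+v^{-1}
\end{equation}
in the $(t,v)$ plane. At an irreducible character, $H^1(N;sl_2(\CC))$ is the tangent line to this curve. On the curve,
\begin{equation}\label{long}
\tr\varrho(\ell)=Q(T),\qquad\text{where }Q(T)=T^2-T-4 .
\end{equation}
We will often use the factorizations
\begin{equation}\label{fact}
Q-2=(T+2)(T-3),\qquad Q+2=(T+1)(T-2).
\end{equation}

A point of (\ref{curve}) is the character of an irreducible $SU(2)$ representation exactly when it is real and $T<v+1<2$. These points form the oval on which $v<0$, and there $-2\le T\le-1$.

\begin{lem}\label{path}
There is an analytic path $\varrho_y$, $y\in\RR$, of $SU(2)$ representations whose characters give a diffeomorphism from $\RR/2\ZZ$ to the oval, and such that
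$$\varrho_y(\mu)=\operatorname{diag}(e^{2\pi ix},e^{-2\pi ix}),\qquad\varrho_y(\ell)=\operatorname{diag}(e^{2\pi iy},e^{-2\pi iy}).$$
Here $x=\frac14+u(y)$, where $u(-y)=u(y+1)=-u(y)$ and $|u'|<1$. Moreover,
\begin{equation}\label{Ty}
2\cos4\pi x=T(y)=\tfrac12\Bigl(1-\sqrt{17+8\cos2\pi y}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The function $T(y)$ is the solution in $[-2,-1]$ of $Q(T)=2\cos2\pi y$. On the oval we have $t^2=T+2$ and $(v-v^{-1})^2=(T-3)(T+1)$. By (\ref{fact}), the formulas
$$t=\frac{-2\sin\pi y}{\sqrt{3-T}},\qquad v-v^{-1}=2\cos\pi y\,\sqrt{\frac{3-T}{2-T}}$$
therefore define an analytic diffeomorphism from $\RR/2\ZZ$ to the oval.

Define $x\in[\frac16,\frac13]$ by $2\cos2\pi x=t$, and choose representatives with $\varrho_y(\mu)$ as stated. The symmetries of $u$ follow from $\sin2\pi u=-t/2$. The matrix $\varrho_y(\ell)$ is diagonal, and its first entry is analytic in $y$. By (\ref{long}) this entry is $e^{\pm2\pi iy}$, with a constant sign. Replacing $y$ by $1-y$ reverses this sign and preserves $t$, so we may take it to be positive.

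Finally, differentiating $T=2\cos4\pi x$ and $Q(T)=2\cos2\pi y$ gives
$$(u')^2=\frac{(T-3)(T+1)}{4(2T-1)^2}\le\frac5{36}.\qedhere$$
\end{proof}

\subsection{Regularity and signs}

Fix $n\ge1$ and put $z(y)=x+ny$. The representation $\varrho_y$ extends over $X_n$ if and only if $z(y)\in\ZZ$.

\begin{prop}\label{signs}
The manifold $X_n$ has exactly $2n$ irreducible flat $SU(2)$ orbits, given by the $y\in(0,2)$ with $z(y)\in\ZZ$. Their multiplicities $m(Z)$ all equal one sign $\pm1$, which does not depend on $n$.
\end{prop}

\begin{proof}
Since $z'>0$, $z(0)=\frac14$ and $z(2)=\frac14+2n$, there are $2n$ solutions. At each of them, $H^1(X_n;su(2))$ consists of the classes in $H^1(N;su(2))$ whose cocycles vanish on $\mu\ell^n$. The tangent vector to the oval does not vanish there, because $z'\ne0$. Hence $H^1(X_n;su(2))=0$.

As $H^1(X_n;\RR)=0$ too, the implicit function theorem gives exactly one point $[A]\in\MM^r_h$ near each orbit. The spectral flow $\SF(\theta,A)$ is the sum of the $su(2)$ spectral flow of the orbit, a universal constant from the $u(1)$ summand, and the even number $\SF_{\mathfrak h^\perp}$. Thus, up to a universal sign, $m(Z)$ is the sign with which Taubes counts the orbit. His theorem \cite{taubes} gives $\sum_Z m(Z)=\pm2\la(X_n)$, again with a universal sign, and Casson's surgery formula gives $\la(X_n)=-n$. There are only $2n$ terms, so they all agree.
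\end{proof}

\section{Chern-Simons Sums}

We now compute $\hat c(\beta(X_n))$ modulo $\frac1{120}\ZZ$. The answer is a constant plus an exponentially small term, and the second subsection expresses this term as a sequence of moments.

\subsection{Summation}

For $s\in\RR$ with fractional part $\{s\}$, let $B_1(s)=\{s\}-\frac12$ and $B_2(s)=\{s\}^2-\{s\}+\frac16$. Put
$$C=\int_0^2u(y)^2\,dy,\qquad E(n)=\int_0^2B_2\bigl(\tfrac14+u(y)+ny\bigr)\,dy .$$

\begin{prop}\label{sum}
There is a sign $\eta$ such that, for all $n\ge1$,
$$60\,\la_{SU(3)}(X_n)\equiv120\,\hat c(\beta(X_n))\equiv120\,\eta\,\bigl(E(n)-C\bigr)\pmod\ZZ .$$
\end{prop}

\begin{proof}
We use the formula of Kirk and Klassen (\cite{kk}, Theorem 4.2 and Section 5). Let $(\mu',\ell')$ be a basis of $H_1(\partial N)$ oriented like $(\mu,\ell)$. Consider a piecewise smooth path of $SL_2(\CC)$ representations which sends $\mu'$ and $\ell'$ to diagonal matrices with first entries $e^{2\pi i\phi}$ and $e^{2\pi i\psi}$, and suppose that $\phi\in\ZZ$ at both ends. Then the Chern-Simons invariants of the two ends, on the filling along $\mu'$, differ by $-2\int\psi\,d\phi$ modulo $\ZZ$. Orientation conventions affect this by a universal sign, which we absorb into $\eta$.

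As in \cite{kk}, join the trivial representation to $\varrho_0$, first through reducible representations and then along the curve (\ref{curve}), avoiding $t=\pm2$ after the start. We may keep the peripheral subgroup diagonal. The logarithmic coordinates $(x,y)$ then run from a point of $\ZZ^2$ to $(\frac14,0)$. Let $c_0=-2\int y\,dx$ along this path. Continue along $\varrho_y$ and take $(\phi,\psi)=(z,y)$. We find that, whenever $z(y)\in\ZZ$, the Chern-Simons invariant of $\varrho_y$ on $X_n$ is
$$g(y)=c_0-2\int_0^ys\,u'(s)\,ds-ny^2 .$$

Next apply the formula to $0$-surgery, with $(\phi,\psi)=(y,-x)$. Put $J=\int_0^1u\,dy$. The representations $\varrho_0$ and $\varrho_1$ extend over this manifold, with invariants $c_0$ and $c_0+2J+\frac12$. Both have $t=0$, and their image is the binary dihedral group of order 20. Hence
\begin{equation}\label{twenty}
c_0,\ 2J\in\tfrac1{20}\ZZ .
\end{equation}

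Let $S$ be the sum of $g(y)$ over the $y\in(0,2)$ with $z(y)\in\ZZ$. As a Stieltjes integral, $S=\int g\,dz-\int g\,dB_1(z)$. We have $dg=-2y\,dz$ and $dB_2(z)=2B_1(z)\,dz$, so two integrations by parts give
$$S=\int_0^2g\,dz-\bigl[g\,B_1(z)\bigr]_0^2-\bigl[y\,B_2(z)\bigr]_0^2+E(n).$$
Since $u$ has mean zero, $g(2)=c_0-4n$. Also $B_1(\frac14)=-\frac14$ and $B_2(\frac14)=-\frac1{48}$, so the two brackets equal $n$ and $-\frac1{24}$. For the first integral, write $z-\frac14=u+ny$ and integrate by parts twice more:
$$\int_0^2g\,dz=2n(c_0-4n)+8n^2-\int_0^2(u+ny)^2\,dy .$$
The relation $u(y+1)=-u(y)$ gives $\int_0^2yu\,dy=-J$. Altogether,
$$S=2n(c_0+J)-\tfrac83n^2-n+\tfrac1{24}-C+E(n).$$
The result follows from (\ref{twenty}), Proposition \ref{signs} and Theorem \ref{main}\,(i).
\end{proof}

\noindent{\it Example.} Numerically, $C\approx0.006344$ and $E(1)\approx0.000391$, so $120(E(1)-C)\approx-0.714$. Up to orientation, $X_1$ is the Brieskorn sphere $\Sigma(2,3,7)$, whose two Chern-Simons invariants are $\frac{25}{168}$ and $\frac{121}{168}$. In agreement with the proposition, $120\cdot\frac{146}{168}\equiv-\frac57\pmod\ZZ$.

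\subsection{The remainder as a moment sequence}

\begin{prop}\label{moments}
There is an integrable function $W$ on $(0,\infty)$ such that
$$E(n)=\int_0^\infty W(r)\,r^{n-1}\,dr\qquad(n\ge1),$$
with the following properties.
\begin{enumerate}
\item[(i)] $W$ vanishes for $r\ge\frac1{16}$ and is positive on $(\frac1{256},\frac1{16})$.
\item[(ii)] $W$ is continuous, and it fails to be analytic at $16^{-j}$ for every $j\ge1$.
\end{enumerate}
Consequently, $E(n)>0$ for large $n$, and $E(n+1)/E(n)\to\frac1{16}$.
\end{prop}

\begin{proof}
Insert the series $B_2(z)=\sum_{k\ge1}\cos(2\pi kz)/\pi^2k^2$ into the definition of $E(n)$. The substitution $y\mapsto-y$ takes $z$ to $\frac12-z$, so the terms with $k$ odd integrate to zero.

For $k=2j$, expand $\cos(4\pi jx+4\pi jny)$ by the addition formula. The product of sines changes sign under $y\mapsto y+1$ and contributes nothing. Let $P_j$ be the polynomial with $P_j(\xi+\xi^{-1})=\xi^j+\xi^{-j}$, so that $2\cos4\pi jx=P_j(T)$. In terms of $L=e^{2\pi iy}$,
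\begin{equation}\label{fourier}
E(n)=\sum_{j\ge1}\frac1{4\pi^2j^2}\cdot\frac1{2\pi i}\oint_{|L|=1}P_j(T)\,L^{2jn-1}\,dL,
\end{equation}
where, by (\ref{Ty}),
$$T=\tfrac12\Bigl(1-\sqrt{(4+L)(4+L^{-1})}\Bigr).$$

This function is holomorphic on the unit disk slit along $[-\frac14,0]$, and it is $O(|L|^{-1/2})$ at the origin. At $L=-s$ on the upper side of the slit, it takes the value
$$\tau(s)=\tfrac12+\tfrac i2\sqrt{(4-s)(s^{-1}-4)},\qquad0<s<\tfrac14 ,$$
and on the lower side it takes the conjugate value. Since $2jn>j/2$, the contour may be collapsed onto the slit. This gives
$$\frac1{2\pi i}\oint P_j(T)\,L^{2jn-1}\,dL=\frac1\pi\int_0^{1/4}\im P_j(\tau(s))\,s^{2jn-1}\,ds .$$
After the substitution $r=s^{2j}$, the $j$th term of (\ref{fourier}) becomes $\int W_j(r)\,r^{n-1}dr$, where
$$W_j(r)=\frac{\im P_j(\tau(r^{1/2j}))}{8\pi^3j^3}\quad\text{for }0<r<16^{-j},$$
and $W_j(r)=0$ otherwise.

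We have $|\tau|^2=s+s^{-1}-4<s^{-1}$. Hence both roots of $\xi+\xi^{-1}=\tau$ have modulus at most $|\tau|+1\le s^{-1}$, and $|P_j(\tau)|\le2s^{-j}=2r^{-1/2}$. Thus $\sum_j|W_j|\le r^{-1/2}$, and $W=\sum_jW_j$ is integrable and has the required moments.

Only $W_1$ is nonzero on $(\frac1{256},\frac1{16})$, and it is positive there. This proves (i).

The sum defining $W$ is locally finite on $(0,\infty)$. Each $W_j$ is continuous, and it is analytic away from $16^{-j}$. To prove (ii), it is therefore enough to show that $W_j$ is not identically zero. If it were, then $P_j$ would be real on the line $\operatorname{Re}T=\frac12$, and its roots would be symmetric about that line. This is impossible, since the roots of $P_j$ sum to zero.

Finally, by (i), for each small $\delta>0$ the interval $[\frac1{16}-\delta,\frac1{16}]$ accounts for all but an exponentially small proportion of $E(n)$. The last assertion follows.
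\end{proof}

\section{Proofs of the Theorems}

Write $\beta_n=\beta(X_n)$, and let $\mathcal B\subset\KK$ be the subgroup generated by all Galois conjugates of all the $\beta_n$. We need the following result, whose proof occupies the next section.

\begin{prop}\label{torsion}
There is an integer $w\ge1$ which annihilates the torsion subgroup of $\mathcal B$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) were proved in Section 2. Suppose that a finite integral combination $\sum a_n\beta_n$ is torsion. By Propositions \ref{sum} and \ref{torsion},
\begin{equation}\label{key}
\sum a_n\bigl(E(n)-C\bigr)\in\tfrac1{120w}\ZZ .
\end{equation}
The sequence $E(n)-C$ converges and is eventually strictly decreasing, so only finitely many of its terms lie in this discrete set. This proves (iii).

To prove (iv), suppose that the $\beta_n$ span a finite dimensional subspace of $\KK\otimes\QQ$. Then there is a number field $F$ such that $\Gal(\Qb/F)$ acts trivially on this subspace. For $\sigma$ in this group, $\sigma\beta_n-\beta_n$ is a torsion element of $\mathcal B$. Hence $w\beta_n\in K_3^{\rm ind}(F)$ for every $n$, by (K2).

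Dehn filling does not increase simplicial volume, so $\|X_n\|$ is bounded. Since $\beta_n$ is a signed sum of $2n$ classes of representations, (K1) gives $|\im\hat c(\sigma\beta_n)|=O(n)$, uniformly in $\sigma$.

For a large integer $k$, consider the $\binom{2k}k$ sums $w\sum_{n\in I}\beta_n$, where $I$ is a $k$-element subset of $\{k+1,\ldots,3k\}$. Their images under the homomorphism of (K3) lie in a fixed lattice and in a ball of radius $O(k^2)$. The number of such lattice points grows only polynomially in $k$, so two different subsets have the same image. Subtracting, we obtain a torsion element
$$\sum_{k<n\le3k}a_n\beta_n,\qquad a_n\in\{-1,0,1\}\text{ not all zero},\qquad\sum a_n=0 .$$
By (\ref{key}), $\sum a_nE(n)\in\frac1{120w}\ZZ$.

On the other hand, if $k$ is large, then $0<E(n+1)<\frac14E(n)$ for all $n>k$. The first nonzero term of the sum therefore dominates the rest, and
$$0<\Bigl|\sum a_nE(n)\Bigr|<2E(k+1)<\frac1{120w}.$$
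This contradiction proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{norel}]
Suppose that such a relation holds. After clearing denominators, we may assume that the $p_i$ have integer coefficients and that $D=1$. Put
$$P=\sum_ip_i,\qquad\delta(n)=120\sum_ip_i(n)E(n+i).$$
By Proposition \ref{sum}, $k(n)=120\,C\,P(n)-\delta(n)$ is an integer for large $n$. By Proposition \ref{moments}, $\delta(n)\to0$. A sufficiently high finite difference of $k(n)$ is thus an integer sequence tending to zero, so $k(n)$ is eventually a polynomial. Then $\delta(n)$ is eventually a polynomial as well, and hence $\delta(n)=0$ for all $n\ge n_0$, say.

Extend $V(r)=r^{n_0-1}W(r)$ by zero to an integrable function of compact support on $\RR$. Let $\Theta$ be the operator $\Theta f=-\frac d{dr}(rf)$ on distributions, so that $\langle\Theta f,r^j\rangle=j\langle f,r^j\rangle$. The compactly supported distribution
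$$U=\sum_ip_i(n_0+\Theta)(r^iV)$$
satisfies $120\langle U,r^j\rangle=\delta(n_0+j)=0$ for every $j\ge0$. Therefore $U=0$.

The operator $\sum_ip_i(n_0+\Theta)\,r^i$ is nonzero, since its terms are homogeneous of different degrees. So $V$ solves a nontrivial linear differential equation with polynomial coefficients. It must then be analytic away from the finitely many zeros of the leading coefficient, contrary to Proposition \ref{moments}\,(ii).
\end{proof}

\section{Ramification}

This section proves Proposition \ref{torsion}. By (K2), torsion of large order requires a highly ramified cyclotomic subfield. We show that the ramification in the fields of definition of the $\beta_n$ is bounded independently of $n$ and of the prime.

Let $L$ be an eigenvalue of $\varrho(\ell)$, where $\varrho$ is an irreducible $SU(2)$ representation of $\pi_1X_n$. Then $t=L^n+L^{-n}$. By (\ref{long}), $L$ is a root of the Laurent polynomial
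$$f_n(L)=Q\bigl(L^{2n}+L^{-2n}\bigr)-L-L^{-1}.$$
Its extreme coefficients equal 1, so all of its roots are algebraic units.

\begin{lem}\label{nine}
For every $n\ge1$ and every prime $p$, each root of $f_n$ in $\overline{\mathbb F}_p^{\,*}$ has multiplicity at most 9.
\end{lem}

\begin{proof}
Let $L_0$ be a root of multiplicity $e\ge3$, and let $\ord$ denote the order of vanishing at $L_0$. Put $T=L^{2n}+L^{-2n}$ and $R=L+L^{-1}$, with values $T_0$ and $R_0$ at $L_0$. Then
$$Q(T)-Q(T_0)=f_n+(R-R_0).$$
Since $R-R_0=(L-L_0)(L-L_0^{-1})/L$, the right side has order at most 2. The left side is divisible by $T-T_0$, so $\ord(T-T_0)\le2$.

Let $\vartheta=L\frac d{dL}$. The function $\vartheta f_n=(2T-1)\vartheta T-\vartheta R$ has order at least $e-1$. Hence so does its multiple
$$(2T-1)^2(\vartheta T)^2-(\vartheta R)^2=4n^2(2T-1)^2(T^2-4)-(R^2-4).$$
Modulo $f_n$ we may replace $R$ by $Q(T)$. Using (\ref{fact}), we conclude that $\ord G(T)\ge e-1$, where
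$$G(T)=(T^2-4)\bigl[4n^2(2T-1)^2-(T-3)(T+1)\bigr].$$
In the bracket, the coefficients of $T^2$ and $T$ are $16n^2-1$ and $2-16n^2$. Their sum is 1, so $G$ is nonzero modulo $p$. Since $G$ has degree at most 4, we get $e-1\le4\ord(T-T_0)\le8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $F'$ be the field generated by the roots of $f_1,\ldots,f_k$. Let $F$ be obtained from $F'$ by adjoining, for each root $L$ of each of these $f_n$, the solutions $v$ of (\ref{curve}) with $T=L^{2n}+L^{-2n}$. Both fields are Galois over $\QQ$, and $\Gal(F/F')$ has exponent at most 2.

An irreducible representation is determined up to conjugacy by $(t,v)$. So by (K2), the classes $\beta_1,\ldots,\beta_k$ and their conjugates lie in $K_3^{\rm ind}(F)$. It suffices to bound the torsion of this group independently of $k$.

Let $\sigma$ belong to the inertia group of a prime of $F$ above $p$. It permutes the roots of each $f_n$ without changing their reductions. By Lemma \ref{nine}, its cycles on these roots have length at most 9. Hence $\sigma^{2520}$ is trivial on $F'$, and $\sigma^{5040}=1$.

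Now suppose that $2\cos(2\pi/p^\nu)\in F$, with $p^\nu>2$. This number generates a cyclic extension of $\QQ$ of degree $\frac12p^{\nu-1}(p-1)$, which is totally ramified at $p$. The inertia group maps onto its Galois group, so this degree divides 5040. Only finitely many prime powers satisfy that condition, and (K2) gives the required bound.
\end{proof}

\end{document}
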